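# The Query Complexity of Exact Community Recovery in Stochastic Block Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** When a network is only partly observed, an analyst can often pay for more data by asking a chosen vertex for a noisy list of its neighbors, or for its community label. We determine how many such adaptive queries are needed for exact recovery in the general stochastic block model with logarithmic degrees. When the initial observation is not enough, there are two regimes, separated by a Kullback–Leibler divergence. In the first the number of queries is linear in the number $n$ of vertices, and we find the sharp constant. In the second it is sublinear, and we find its exact order $n^{\gamma^\star}(\log n)^{-1/(2t^\star)}$, with explicit $\gamma^\star$ and $t^\star$. The lower bounds hold for all adaptive strategies. A polynomial-time algorithm attains them with at most three rounds of queries. For neighborhood queries, this gives the optimal budgets in both models of Basu, Mukherjee, Oettershagen and Thejaswi. For label queries, it shows that the lower bound of Gadde, En Gad, Avestimehr and Ortega is too small by a power of $n$, and replaces it with the exact answer.

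## 1 Introduction

Many networks are measured one vertex at a time, through surveys, crawls or experiments. Each measurement has a cost, and the analyst may look at past results before choosing the next one. We ask how many measurements are needed to identify the community of every vertex.

We work with the stochastic block model (SBM) [10]. Fix $k\ge2$, a positive probability vector $\pi$ on $[k]$, and a symmetric $k\times k$ matrix $Q$ with positive entries and distinct rows. The labels $\sigma\in[k]^n$ are either i.i.d. from $\pi$, or uniform among labelings with prescribed community sizes $\pi_cn+O(1)$. All our results hold for both priors. Given $\sigma$, the graph $G$ contains each pair $\{u,v\}$ independently with probability
$$p_{\sigma_u\sigma_v},\qquad p_{ij}:=Q_{ij}\frac{\log n}{n}.$$

The analyst starts with a subgraph $G_0$, which retains each edge of $G$ independently with probability $s\in[0,1]$. The case $s=0$ means that nothing is known at the start. Two kinds of queries have been studied.

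1. *Neighborhood queries* [4]. A query at $v$ reports each neighbor of $v$ in $G$ independently with probability $w\in(0,1]$. Repeated queries use fresh randomness.
2. *Label queries* [8]. A query at $v$ reports $\sigma_v$.

A strategy with budget $B$ makes at most $B$ queries, each chosen in light of all earlier answers. It *succeeds* if it then outputs the partition defined by $\sigma$. The parameters $\pi,Q,s,w$ are fixed and known.

Without queries, the threshold for success is known precisely [1, 2, 12]. With queries, the available results concern two symmetric communities and are not tight. For neighborhood queries with $s=0$, Basu et al. [4] show that $\Omega(n)$ queries are necessary. They also give an example in which $n+o(n)$ adaptive queries suffice although uniform querying needs more. For $s>0$ they show that $o(n)$ queries suffice for suitable parameters. For label queries, Gadde et al. [8] prove a polynomial lower bound and give conditions under which a sublinear budget suffices. These results determine neither the optimal linear constant nor the optimal sublinear order.

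### 1.1 Main Contributions

We determine both quantities, for any fixed number of communities. For $a,b>0$ and $t\in[0,1]$, put
$$g_t(a,b):=ta+(1-t)b-a^tb^{1-t},\qquad h(a,b):=a\log(a/b)-a+b.$$
Both functions are nonnegative. For $i\ne j$, define
$$\psi_{ij}(t):=\sum_c\pi_c\,g_t(Q_{ic},Q_{jc}),\qquad K_{ij}:=\sum_c\pi_c\,h(Q_{ic},Q_{jc}),$$
and let
$$H:=\min_{i\ne j}\max_{t\in[0,1]}\psi_{ij}(t),\qquad K_i:=\min_{j\neq i}K_{ij},\qquad K:=\min_iK_i.$$
Here $H$ is the Chernoff–Hellinger divergence of [2], and $K>H$ is a Kullback–Leibler divergence. By [2], no queries are needed if $sH>1$. If $H<1$, even the whole of $G$ is not enough. We therefore assume $H>1$ when we discuss neighborhood queries.

#### 1.1.1 The linear regime: $sK<1$

Let $r:=1-w$, with $0^0=1$. Let
$$a(x):=r^{\lfloor x\rfloor}\big(1-w(x-\lfloor x\rfloor)\big)$$
be the piecewise linear interpolation of $m\mapsto r^m$. For $\mathbf x\in[0,\infty)^k$, define
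$$\theta_{ic}(\mathbf x):=1-(1-s)\,r^{\lfloor x_i\rfloor}a(x_c),\qquad F_{ij}(\mathbf x):=\sum_c\pi_c\,\theta_{ic}(\mathbf x)\,h(Q_{ic},Q_{jc}),$$
and let $F:=\min_{i\ne j}F_{ij}$. We show that the optimal number of neighborhood queries is $(x^\star+o(1))n$, where
$$x^\star:=\min\{\pi\cdot\mathbf x:\ F(\mathbf x)\ge1\}.\tag{1}$$
The variable $x_c$ is the average number of queries per vertex in community $c$. The floor appears because the least-queried vertices of a community are the bottleneck.

If $s>0$ and $sK_i\ne1$ for all $i$, the optimal number of label queries is $(x^\star_{\rm lab}+o(1))n$, where
$$x^\star_{\rm lab}:=\sum_{i:\,sK_i<1}\pi_i.\tag{2}$$

#### 1.1.2 The sublinear regime: $sH<1<sK$

Define
$$\gamma_{ij}:=\min_{0<t\le1}\frac{1-s\psi_{ij}(t)}{t},\qquad\gamma^\star:=\max_{i\ne j}\gamma_{ij}\in(0,1).$$
The minimum is attained at a unique $t_{ij}\in(0,1)$. Let $t^\star$ be the largest $t_{ij}$ among the pairs with $\gamma_{ij}=\gamma^\star$. For either kind of query, the optimal budget has the exact order
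$$B_n^\star:=n^{\gamma^\star}(\log n)^{-1/(2t^\star)}.\tag{3}$$
That is, the best success probability tends to zero if $B/B_n^\star\to0$, and to one if $B/B_n^\star\to\infty$.

We always have $\gamma^\star>1-sH$. The lower bound of [8], proved for $s=1$, is $n^{1-H}$. This is roughly the number of vertices that are misclassified without queries. The true cost is larger because those vertices are hidden among many correctly classified vertices that look the same.

We do not determine the optimal budget on the boundaries $H=1$, $sH=1$ and $sK=1$.

#### 1.1.3 Algorithm

A pilot stage labels almost all vertices correctly. A screening stage accepts a label only if its likelihood ratio against every alternative is at least of the order of the budget. A repair stage queries the remaining vertices. In the linear regime, screening is preceded by one round of neighborhood queries allocated according to (1). In the sublinear regime, all queries are made in a single round.

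### 1.2 Related Work

The closest papers are [4] and [8]. Both query the vertices that a first estimate leaves uncertain, and we follow this plan. What we add are lower bounds that are sharp against all adaptive strategies, together with the allocation and acceptance rules that match them.

It is classical that adaptive experiments are governed by Kullback–Leibler divergences [6]. Yun and Proutière [14, 15] studied adaptive sampling in the SBM. In their model the analyst samples pairs of vertices, and repeated samples of a pair are independent. In [15] they express the optimal misclassification exponent as a max–min of Kullback–Leibler divergences over allocations. Our program (1) is in this spirit. It differs because the graph is fixed, so that information saturates, and because a query acts on all pairs at a vertex.

The trade-off behind $\gamma^\star$ is the one between errors and erasures in decoding [7]. The logarithmic factor in (3) comes from an estimate of Bahadur–Rao type [3]. Graph splitting and vertex-by-vertex refinement are standard [1, 2, 9, 12]. Chernoff bounds for vertex-wise tests with a shifted threshold appear in work on side information [13] and on multilayer networks [5].

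### 1.3 Paper Organization

Section 2 gives the lower bounds. Section 3 describes the algorithm, and Section 4 shows that it is optimal. Section 5 specializes to two symmetric communities. Longer proofs are in Appendices A and B. Elementary facts about the quantities above are collected in Appendix C.

### 1.4 Notation

We write $L:=\log n$, $V_c:=\{v:\sigma_v=c\}$ and $n_c:=|V_c|$. A labeling is *regular* if $|n_c-\pi_cn|\le n^{2/3}$ for all $c$. Under either prior this holds with probability $1-o(1)$. We write $\mathbb P_\sigma$ for the law given $\sigma$. "With high probability" (w.h.p.) means with $\mathbb P_\sigma$-probability $1-o(1)$, uniformly over regular $\sigma$. An *automorphism* is a permutation of $[k]$ that preserves both $\pi$ and $Q$. Positive constants $C,c_0,c_1,\dots$ do not depend on $n$, and $C$ may change from line to line.

## 2 Fundamental Limits of Adaptive Querying

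Fixing the internal randomness of a strategy at its best value does not lower its success probability. We may therefore assume that strategies are deterministic. Let $T$ be the transcript, which consists of $G_0$ and all answers. Write $\sigma'\sim\sigma$ if the two labelings differ at exactly one vertex, and put
$$S:=\sum_{\sigma'\sim\sigma}\frac{\mathbb P_{\sigma'}(T)}{\mathbb P_\sigma(T)}.$$

**Lemma 2.1 (Reduction to single vertices).** *There is a constant $C$ such that, under either prior, every strategy and every $A>0$ satisfy*
$$\mathbb P(\text{success})\le\mathbb P(S<A)+C/A.$$

*Proof.* See Section A.1. ∎

Let $m_v$ be the number of neighborhood queries made at $v$. The *exposure* of the pair $\{u,v\}$ is
$$\theta_{uv}:=1-(1-s)r^{m_u+m_v}.$$
Let $\Theta_{vc}:=\sum_{u\in V_c\setminus\{v\}}\theta_{uv}$. Let $N_{vc}$ be the number of edges from $v$ to $V_c$ that are seen in $T$. If the label of $v$ was not queried, put $\Lambda_v(j):=\log(\mathbb P_\sigma(T)/\mathbb P_{\sigma'}(T))$, where $\sigma'$ is $\sigma$ with the label of $v$ changed to $j$.

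**Lemma 2.2 (Evidence about one vertex).** *For any strategy, the following hold w.h.p., uniformly over strategies. Here $i=\sigma_v$, $j\ne i$, and $v$ ranges over vertices whose label was not queried.*

*(a) For all such $v$,*
$$\Lambda_v(j)=\sum_c\Big[N_{vc}\log\frac{Q_{ic}}{Q_{jc}}-\frac Ln\Theta_{vc}(Q_{ic}-Q_{jc})\Big]+o(1).$$

*(b) For all but $o(n)$ such $v$,*
$$\Lambda_v(j)=\frac Ln\sum_c\Theta_{vc}\,h(Q_{ic},Q_{jc})+O(L^{2/3}).$$

*Proof.* See Section A.2. ∎

### 2.1 Lower Bound in the Linear Regime

**Theorem 2.3.** *Let $H>1$ and $x<x^\star$. Then every strategy with at most $xn$ neighborhood queries succeeds with probability $o(1)$. For any $H$, the same holds for $xn$ label queries if $x<x^\star_{\rm lab}$.*

*Proof.* Consider neighborhood queries, and put $\eta:=(x^\star-x)/3$. The function $F$ is upper semicontinuous by Lemma C.1. It therefore attains its maximum on the compact set $\{\mathbf x\ge0:\pi\cdot\mathbf x\le x+2\eta\}$. By (1), this maximum is $1-2\delta$ for some $\delta>0$.

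Let $z_c:=n_c^{-1}\sum_{u\in V_c}m_u$ and $x_c':=z_c+\eta$. The budget gives $\pi\cdot\mathbf z\le x+o(1)$. So for large $n$ there is a pair $i\ne j$, depending on the transcript, with $F_{ij}(\mathbf x')\le1-2\delta$.

By Markov's inequality, at least a fraction $\eta/(z_i+\eta)$ of the vertices of $V_i$ satisfy $m_v\le x_i'$. This fraction is bounded below, since $z_i$ is bounded. As $m_v$ is an integer, these vertices satisfy $m_v\le\lfloor x_i'\rfloor$.

The function $a$ is convex and nonincreasing, so
$$n_c^{-1}\sum_{u\in V_c}r^{m_u}\ge a(z_c)\ge a(x_c').$$
Each of these vertices therefore has $\Theta_{vc}\le n_c\theta_{ic}(\mathbf x')$ for all $c$. By Lemma 2.2(b), w.h.p. at least $c_0n$ of them have $\Lambda_v(j)\le(1-\delta)L$. Hence $S\ge c_0n^\delta$, and Lemma 2.1 applies.

With label queries, all exposures equal $s$. A linear number of vertices in communities with $sK_i<1$ remain unqueried. For each of them, choose $j$ with $K_{ij}=K_i$. Lemma 2.2(b) again gives $S\ge c_0n^{\delta}$ w.h.p., for some $\delta>0$. ∎

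### 2.2 Lower Bound in the Sublinear Regime

For a labeling $\varphi\in[k]^n$, define
$$Z_v^{ij}[\varphi]:=\sum_{u:\{u,v\}\in G_0}\log\frac{Q_{i\varphi_u}}{Q_{j\varphi_u}}-sL\sum_c\pi_c(Q_{ic}-Q_{jc}),\tag{4}$$
and write $Z_v^{ij}:=Z_v^{ij}[\sigma]$.

**Lemma 2.4 (Sharp tails).** *Fix $s>0$, $i\ne j$ and $t\in(0,1)$. Put $q_n:=n^{-s\psi_{ij}(t)}L^{-1/2}$. For large $n$, all regular $\sigma$ and all real $b$,*
$$\mathbb P_\sigma(Z_v^{ij}\ge b)\le Ce^{-tb}q_n\qquad\text{if }\sigma_v=j,\tag{5}$$
$$\mathbb P_\sigma(Z_v^{ij}\le b)\le Ce^{(1-t)b}q_n\qquad\text{if }\sigma_v=i.\tag{6}$$
*If $\sigma_v=i$ and $|b+s\psi_{ij}'(t)L|\le\sqrt L$, then the probability in (6) is also at least $c_1e^{(1-t)b}q_n$. The constants do not depend on $b$.*

*Proof.* See Section A.3. ∎

**Theorem 2.5.** *Let $sH<1<sK$ and $B=o(B_n^\star)$. Then every strategy with budget $B$ succeeds with probability $o(1)$, even if it may use both kinds of queries.*

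*Proof.* See Section A.4. ∎

## 3 A Three-Stage Algorithm

All stages use scores of one form. Fix a vertex $v$ and a set $U$ of other vertices. Suppose that each $u\in U$ has a reference label $\varphi_u$, an edge indicator $\xi_{uv}$ and an exposure $\theta_{uv}\in[0,1]$. The score of label $i$ at $v$ is
$$\ell_v(i):=\sum_{u\in U}\big[\xi_{uv}\log Q_{i\varphi_u}-\theta_{uv}\,p_{i\varphi_u}\big].\tag{7}$$
The algorithm stops and fails if it would exceed its budget.

### 3.1 Stage I: Pilot Labels

Put $\varepsilon:=L^{-1/4}$. This stage declares some pairs *spent* and uses only data on those pairs. It outputs a set $P$ and pilot labels $\tilde\sigma$ on $R:=[n]\setminus P$.

- If $s>0$, let $P=\varnothing$ and declare each pair spent independently with probability $\varepsilon$. Apply the spectral method of Lemma B.1 to the spent edges of $G_0$.
- If $s=0$, let $P$ be a uniformly random set of $\lceil\varepsilon n\rceil$ vertices. Declare all pairs meeting $P$ spent, and make one neighborhood query at each vertex of $P$. Apply Lemma B.1 to the edges seen inside $P$. For $v\in R$, count the seen edges from $v$ to each estimated class $c$ of $P$, and divide by $w\varepsilon\pi_cL$. Let $\tilde\sigma_v$ be the index of the row of $Q$ closest to the resulting vector.

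Unless stated otherwise, scores at $v\in R$ use $\varphi=\tilde\sigma$ and the set $U$ of vertices $u$ for which $\{u,v\}$ is unspent.

### 3.2 Stage II: Screening

**Linear budgets.** The input is an allocation $\mathbf x\in[0,\infty)^k$. Let $\mathcal I:=\{i:\min_{j\ne i}F_{ij}(\mathbf x)>1\}$.

1. Query each vertex of pilot class $c$ either $\lfloor x_c\rfloor$ or $\lfloor x_c\rfloor+1$ times, so that the class average is as close as possible to $x_c$.
2. Compute (7), where $\xi_{uv}$ indicates that the edge was seen in $G_0$ or in step 1, and $\theta_{uv}=1-(1-s)r^{m_u+m_v}$.
3. Accept $v\in R$ with label $i=\tilde\sigma_v$ if $i\in\mathcal I$ and $\ell_v(i)-\ell_v(j)>\log n$ for all $j\ne i$.

**Sublinear budgets.** The input is the budget $B$. This version makes no queries.

1. Compute (7), where $\xi_{uv}$ indicates an edge of $G_0$ and $\theta_{uv}=s$. Let $\bar\sigma_v$ maximize $\ell_v$.
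2. Accept $v$ with label $i$ if $Z_v^{ij}[\bar\sigma]>\log B$ for all $j\ne i$.

The second step uses all of $G_0$, including the spent edges. This is what allows us to reach the exact order (3).

### 3.3 Stage III: Repair

With label queries, query every unaccepted vertex. Also query one accepted vertex of each accepted label, to translate between the two naming conventions.

With neighborhood queries, fix an integer $M$ with $(1-r^M)H>1$, and query every unaccepted vertex $M$ times. Label each unaccepted $v\in R$ by maximizing (7). Here $\xi_{uv}$ indicates that $u$ appears in one of the $M$ answers at $v$, and $\theta_{uv}=1-r^M$. Finally, label each $v\in P$ by the same rule, with $U=R$ and with the final labels on $R$ as references.

## 4 Performance of the Three-Stage Algorithm

### 4.1 Performance of the Pilot

Let $\mathcal G$ be the $\sigma$-field generated by the random choices and the data used in Stage I. Given $\mathcal G$, the unspent pairs are independent and have their original law.

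**Proposition 4.1.** *There is a $\mathcal G$-measurable event of probability $1-o(1)$ on which the following hold.*

*(a) For some automorphism $g$, the labels $\tilde\sigma$ agree with $\tau:=g\circ\sigma$ on all but $o(n)$ vertices of $R$.*

*(b) Each $v\in R$ lies in at most $2\varepsilon n$ spent pairs, and in at most $L^2$ edges seen in Stage I.*

*Proof.* See Section B.1. ∎

From now on we work on this event. Since $g$ is an automorphism, $\tau$ gives the same edge probabilities as $\sigma$. Each pilot class $c$ has $(\pi_c+o(1))n$ vertices.

**Lemma 4.2 (Chernoff bound with imperfect references).** *In (7), let the $\xi_{uv}$ be independent Bernoulli variables with means $\theta_{uv}p_{j\tau_u}$. Suppose that $\varphi$ and $\tau$ differ on at most $\eta n$ vertices of $U$. Then for all $i$ and $t\in[0,1]$,*
$$\mathbb E\,e^{t(\ell_v(i)-\ell_v(j))}\le n^{-\Psi_v^{ij}(t)+C\eta},\qquad\Psi_v^{ij}(t):=\frac1n\sum_{u\in U}\theta_{uv}\,g_t(Q_{i\varphi_u},Q_{j\varphi_u}).$$

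*Proof.* Write $c=\varphi_u$. By $1+y\le e^y$, vertex $u$ contributes at most
$$\theta_{uv}\frac Ln\Big[Q_{j\tau_u}\big((Q_{ic}/Q_{jc})^t-1\big)-t(Q_{ic}-Q_{jc})\Big]$$
to the logarithm of the expectation. The bracket equals $-g_t(Q_{ic},Q_{jc})$ when $\tau_u=c$. Otherwise it differs from this value by at most a constant. ∎

Note that $\Psi_v^{ji}(1-t)=\Psi_v^{ij}(t)$. Also, if all unspent pairs have the same exposure $\theta$, then $\Psi_v^{ij}=\theta\psi_{ij}+o(1)$, uniformly in $v\in R$ and $t$.

### 4.2 Performance of Screening and Repair

**Proposition 4.3 (Screening with a linear budget).** *Stage II makes $(\pi\cdot\mathbf x+o(1))n$ queries. W.h.p., every accepted label agrees with $\tau$, and at most $(\sum_{i\notin\mathcal I}\pi_i+o(1))n$ vertices are unaccepted.*

*Proof.* The query count follows from the sizes of the pilot classes. Put
$$\Phi_{ij}(t):=\sum_c\pi_c\,\theta_{ic}(\mathbf x)\,g_t(Q_{ic},Q_{jc}).$$
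Then $\Phi_{ij}(1)=0$ and $\Phi_{ij}'(1)=-F_{ij}(\mathbf x)$. So there are $t\in(0,1)$ and $\delta>0$ with $\Phi_{ij}(t)\ge1-t+2\delta$ for all $i\in\mathcal I$ and $j\ne i$.

Condition on $\mathcal G$, and let $\tilde\sigma_v=i\in\mathcal I$. We have $m_v\ge\lfloor x_i\rfloor$, and the average of $r^{m_u}$ over pilot class $c$ is $a(x_c)+o(1)$. Since $g_t\ge0$, it follows that $\Psi_v^{ij}(t)\ge\Phi_{ij}(t)-o(1)$.

Suppose first that $\tau_v=j\ne i$. By Lemma 4.2, the probability that $v$ is accepted is at most
$$n^{-t-\Psi_v^{ij}(t)+o(1)}\le n^{-1-\delta}.$$
A union bound shows that w.h.p. no wrong label is accepted.

Suppose next that $\tau_v=i$. Apply Lemma 4.2 with parameter $1-t$ and with $i$ and $j$ exchanged. This gives
$$\mathbb P_\sigma\big(\ell_v(i)-\ell_v(j)\le L\mid\mathcal G\big)\le n^{1-t-\Psi_v^{ij}(t)+o(1)}\le n^{-\delta}.$$
So w.h.p. only $o(n)$ such vertices are unaccepted. Every other unaccepted vertex lies in $P$, has a wrong pilot label, or has a pilot label outside $\mathcal I$. ∎

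In the sublinear regime, the statistics (4) must be estimated up to an additive constant. The next lemma provides this accuracy.

**Lemma 4.4 (Few wrong neighbors).** *Let $s>0$. There is a constant $D$ such that, w.h.p., every vertex has fewer than $D$ neighbors $u$ in $G_0$ with $\bar\sigma_u\ne\tau_u$.*

*Proof.* See Section B.2. ∎

**Proposition 4.5 (Screening with a sublinear budget).** *Let $sH<1<sK$ and $B/B_n^\star\to\infty$. W.h.p., every accepted label agrees with $\tau$, and $o(B)$ vertices are unaccepted.*

*Proof.* By Lemma 4.4, w.h.p. $|Z_v^{ij}[\bar\sigma]-Z_v^{ij}[\tau]|\le C_1$ for all $v,i,j$, where $C_1$ is a constant. Also $Z_v^{g(i)g(j)}[\tau]=Z_v^{ij}$, because $g$ is an automorphism. Put $b:=\log B$.

A wrong acceptance then requires a vertex with $\sigma_v=j$ and $Z_v^{ij}\ge b-C_1$ for some $i\neq j$. An unaccepted vertex with $\sigma_v=i$ satisfies $Z_v^{ij}\le b+C_1$ for some $j\ne i$. Neither condition involves the pilot.

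Apply Lemma 2.4 with $t=t_{ij}$. Since $1-s\psi_{ij}(t)=t\gamma_{ij}$, for large $n$ we have
$$nq_n=\big(n^{\gamma_{ij}}L^{-1/(2t)}\big)^t\le(B_n^\star)^t.$$
By (5), the expected number of vertices meeting the first condition is at most $C\sum_{i\ne j}(B_n^\star/B)^{t_{ij}}=o(1)$. By (6), the expected number meeting the second is at most $CB\sum_{i\ne j}(B_n^\star/B)^{t_{ij}}=o(B)$. Markov's inequality completes the proof. ∎

**Proposition 4.6 (Repair).** *Suppose that w.h.p. all accepted labels agree with $\tau$. Then Stage III, run to completion, returns the true partition w.h.p. For neighborhood queries we assume $H>1$.*

*Proof.* The claim is immediate for label queries. For neighborhood queries, draw in advance $M$ repair answers at every vertex, whether or not they will be requested. We show that the repair rule is correct at all vertices at once. It then does not matter how Stage II selected the unaccepted ones.

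Condition on $\mathcal G$ only. By Lemma 4.2 with the best $t$ for each alternative, the rule fails to return $\tau_v$ at a given $v\in R$ with probability at most
$$k\,n^{-(1-r^M)H+o(1)}=o(1/n).$$
So w.h.p. the final labels on $R$ equal $\tau$.

For $v\in P$, condition only on the set $P$, and consider the rule with references $\sigma$ on $R$. The same bound shows that w.h.p. $\sigma_v$ is the unique maximizer for every $v\in P$. Replacing the references by $g\circ\sigma$ permutes the scores by $g$. Hence the actual rule returns $\tau_v$. ∎

### 4.3 Optimality

**Theorem 4.7 (Sharp threshold for linear budgets).** *Let $H>1$. With $xn$ neighborhood queries, the algorithm succeeds with probability $1-o(1)$ if $x>x^\star$. Every strategy succeeds with probability $o(1)$ if $x<x^\star$.*

*For any $H$, if $s>0$ and $sK_i\ne1$ for all $i$, the same statements hold for label queries with $x^\star_{\rm lab}$ in place of $x^\star$.*

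*Proof.* The lower bounds are Theorem 2.3. For neighborhood queries and $x>x^\star$, Lemma C.1 gives $\mathbf x$ with $\pi\cdot\mathbf x<x$ and $F(\mathbf x)>1$. Then $\mathcal I=[k]$. By Propositions 4.3 and 4.6, the algorithm succeeds, and Stages I and III use $o(n)$ queries.

For label queries take $\mathbf x=0$, so that $\mathcal I=\{i:sK_i>1\}$. Only Stage III makes queries, and w.h.p. it makes at most $(x^\star_{\rm lab}+o(1))n$ of them. ∎

**Theorem 4.8 (Exact order of sublinear budgets).** *Let $sH<1<sK$. If $B/B_n^\star\to0$, every strategy with budget $B$ succeeds with probability $o(1)$. If $B/B_n^\star\to\infty$, the algorithm succeeds with probability $1-o(1)$ using one round of at most $B$ label queries. If also $H>1$, the same holds with neighborhood queries.*

*Proof.* Combine Theorem 2.5 with Propositions 4.5 and 4.6. Stage III makes a bounded number of queries per unaccepted vertex, and at most $k$ more. ∎

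## 5 The Symmetric Two Block Case

Let $\pi=(\frac12,\frac12)$, $Q_{11}=Q_{22}=\alpha$ and $Q_{12}=\beta$. Then
$$H=\tfrac12(\sqrt\alpha-\sqrt\beta)^2,\qquad K=\tfrac12(\alpha-\beta)\log(\alpha/\beta).$$

**Corollary 5.1.** *If $\alpha>\beta$ and $H>1$, then*
$$x^\star=\min\big\{x\ge0:\ K\big(1-(1-s)r^{\lfloor x\rfloor}a(x)\big)\ge1\big\}.$$
*In particular, for $s=0$ we have $x^\star=1/(wK)$ if $wK\ge1$, and $x^\star=1$ if $wK\le1\le(1-r^2)K$.*

*Proof.* Put $h_1:=h(\alpha,\beta)$ and $h_2:=h(\beta,\alpha)$. Then $h_1-h_2=(\alpha+\beta)\log(\alpha/\beta)-2(\alpha-\beta)>0$. Let $x_1\le x_2$ have average $x$. Since $a$ is convex and nonincreasing,
$$r^{\lfloor x_1\rfloor}\big(a(x_1)h_1+a(x_2)h_2\big)\ge r^{\lfloor x\rfloor}a(x)(h_1+h_2).$$
This says that $F_{12}(x_1,x_2)\le F(x,x)$. Hence an equal allocation is optimal. ∎

The example of [4] has $s=0$, $\alpha=16$, $\beta=1$ and $w=1-2^{-1/6}$. The strategy given there uses $n+o(n)$ queries. By Corollary 5.1, the optimum is $x^\star n+o(n)$ with $x^\star\approx0.441$.

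**Remark 5.2.** If $\alpha<\beta$, equal allocations can be suboptimal although the model is symmetric. Take $s=0$ and $w=2/h(\beta,\alpha)$. Querying one community once and the other not at all is feasible in (1), at cost $1/2$. The best equal allocation costs $1/(wK)>1/2$.

**Remark 5.3.** Let $\alpha/\beta\to1$ with $H$ fixed. Then $\psi_{12}(t)\to4Ht(1-t)$ and $K\to4H$. In this limit the sublinear regime is $1/4<sH<1$, and $\gamma^\star\to4(\sqrt{sH}-sH)$. For $s=1$ and $H=1/2$ the limiting exponent is about $0.83$, whereas the lower bound of [8] has exponent $0.5$.

## Appendix A: Proofs of Lower Bounds

### A.1 Proof of Lemma 2.1

Let $\mu$ be the prior. Let $\mathcal C(T)$ be the set of labelings that induce the output partition, so that $|\mathcal C(T)|\le k!$. Then
$$\mathbb P(\text{success},\,S\ge A)\le\frac1A\sum_T\sum_{\sigma\in\mathcal C(T)}\mu(\sigma)\sum_{\sigma'\sim\sigma}\mathbb P_{\sigma'}(T)\le\frac{k!}{A}\sum_{\sigma'}\max_{\sigma\sim\sigma'}\mu(\sigma).$$
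It remains to bound the last sum by a constant.

For the i.i.d. prior, $\mu(\sigma)\le\mu(\sigma')/\min_c\pi_c$ whenever $\sigma\sim\sigma'$. So the sum is at most $1/\min_c\pi_c$.

For prescribed sizes, a labeling $\sigma'$ contributes only if its sizes are obtained by moving one vertex from some community $i$ to some community $j$. The number of such labelings is $n_i/(n_j+1)$ times the size of the support of $\mu$. So the sum is at most $\sum_{i\ne j}n_i/(n_j+1)=O(1)$. ∎

### A.2 Proof of Lemma 2.2

(a) A transcript determines the sequence of queries. The event that it occurs is thus an intersection of independent events, one for each pair, together with agreement of the label answers. An unseen pair with edge probability $p$ contributes the factor
$$1-p+p(1-s)r^{m_u+m_v}=1-\theta_{uv}p.$$
A seen pair contributes $p$ times a factor that does not depend on $\sigma$. Hence, for labelings consistent with the label answers,
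$$\mathbb P_\sigma(T)\propto\prod_{\{u,v\}\text{ seen}}p_{\sigma_u\sigma_v}\prod_{\{u,v\}\text{ unseen}}(1-\theta_{uv}p_{\sigma_u\sigma_v}).$$

W.h.p. all degrees in $G$ are at most $L^2$. In $\Lambda_v(j)$, replacing $\log(1-y)$ by $-y$ costs $O(L^2/n)$. Extending the resulting sum from the unseen pairs to all pairs at $v$ costs $O(L^3/n)$. This proves (a).

(b) View the transcript as a sequence of trials on pairs. Each pair has one trial for $G_0$, and one for each neighborhood query at an endpoint. Order the trials within a step arbitrarily.

Fix $v$ and $c$, and put $p:=p_{ic}$. Consider a trial on a pair $\{u,v\}$ with $u\in V_c$ that has not yet been seen. Suppose that the trial raises its exposure from $\theta$ to $\theta'$. Given the past, it reveals an edge with probability
$$\frac{p(\theta'-\theta)}{1-p\theta}.\tag{8}$$
Let $Y$ be the sum of (8) over all such trials. Then $N_{vc}-Y$ is the final value of a martingale with finitely many steps, and
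$$\mathbb E(N_{vc}-Y)^2\le\mathbb EY=\mathbb EN_{vc}\le CL.$$

A pair that is never seen contributes between $p\theta_{uv}$ and $p\theta_{uv}/(1-p)$ to $Y$. A seen pair contributes at most $2p$. So $|Y-p\Theta_{vc}|\le2np^2+2pN_{vc}=o(1)$ when all degrees are at most $L^2$.

By Chebyshev's inequality, $|N_{vc}-Y|>L^{2/3}$ with probability at most $CL^{-1/3}$. By Markov's inequality, w.h.p. this happens for at most $nL^{-1/6}$ pairs $(v,c)$. For the remaining vertices, substitute $N_{vc}=p_{ic}\Theta_{vc}+O(L^{2/3})$ into (a). ∎

### A.3 Proof of Lemma 2.4

Write $Z=Z_v^{ij}$ and $\psi=\psi_{ij}$. Put $\kappa:=t$ if $\sigma_v=j$, and $\kappa:=t-1$ if $\sigma_v=i$. Up to a constant, $Z$ is a sum of independent Bernoulli variables with bounded coefficients. Using regularity of $\sigma$ and $\log(1+y)=y+O(y^2)$, we find in both cases that
$$\log\mathbb E\,e^{\kappa Z}=sL\sum_c\pi_c\big[Q_{ic}^tQ_{jc}^{1-t}-Q_{\sigma_vc}-\kappa(Q_{ic}-Q_{jc})\big]+o(1)=-sL\psi(t)+o(1).$$

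Let $\tilde{\mathbb P}$ be the law with density proportional to $e^{\kappa Z}$. Under $\tilde{\mathbb P}$ the edge indicators remain independent. Those for $u\in V_c$ have mean $sQ_{ic}^tQ_{jc}^{1-t}(L/n)(1+O(L/n))$. Hence $Z$ has mean $-s\psi'(t)L+o(1)$. Its variance is of order $L$, because rows $i$ and $j$ of $Q$ differ. The third absolute central moments of its summands add up to $O(L)$.

By the Berry–Esseen theorem, the distribution function of $Z$ under $\tilde{\mathbb P}$ is within $C/\sqrt L$ of the matching normal one. This has two consequences.

- Every interval of length one has mass at most $C/\sqrt L$.
- For a large enough constant $D_0$, the interval $[b-D_0,b]$ has mass at least $1/\sqrt L$ whenever $|b+s\psi'(t)L|\le\sqrt L$.

For every set $E$,
$$\mathbb P_\sigma(Z\in E)=(1+o(1))\,n^{-s\psi(t)}\,\tilde{\mathbb E}\big[e^{-\kappa Z};\,Z\in E\big].$$
Cut $[b,\infty)$ or $(-\infty,b]$ into unit intervals and sum the geometric series. This gives (5) and (6). Taking $E=[b-D_0,b]$ gives the lower bound. ∎

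### A.4 Proof of Theorem 2.5

Choose $i\ne j$ with $\gamma_{ij}=\gamma^\star$ and $t_{ij}=t^\star=:t$. Fix $A>1$, and put
$$b:=\log(B_n^\star/A),\qquad W:=\{v\in V_i:Z_v^{ij}\le b\}.$$
The set $W$ is determined by $\sigma$ and $G_0$. The constants below do not depend on $A$.

**The set $W$ is large.** By Lemma C.1, $-s\psi_{ij}'(t)=\gamma^\star$. Also $b=\gamma^\star L+o(\sqrt L)$. So the lower bound of Lemma 2.4 applies. Since $nq_n=(B_n^\star)^t$,
$$\mathbb E|W|\ge c_2\,e^{(1-t)b}(B_n^\star)^t=c_2A^te^b\to\infty.$$

For distinct $u,v\in V_i$, the events $\{u\in W\}$ and $\{v\in W\}$ are independent given the indicator of $\{u,v\}\in G_0$. That indicator has variance $O(L/n)$. Changing it moves each statistic by at most a constant $C_2$. Hence the conditional probabilities of these events are at most $\mathbb P_\sigma(Z_v^{ij}\le b+C_2)$. By Lemma 2.4, this is at most $C\,\mathbb P_\sigma(v\in W)$.

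The covariance of the two events is therefore $O(L/n)\,\mathbb P_\sigma(v\in W)^2$. By Chebyshev's inequality, w.h.p.
$$|W|\ge\tfrac12c_2A^te^b=\tfrac12c_2A^{t-1}B_n^\star.$$

**The queries miss most of $W$.** Condition on $G_0$, and assume the last bound. At most $B=o(|W|)$ vertices of $W$ are queried. By (8), a query at $u$ reveals a new edge to a given $v\ne u$ with conditional probability $O(L/n)$. So the expected number of vertices of $W$ that gain a seen edge from a query elsewhere is $O(B|W|L/n)$. This is $o(|W|)$, because $\gamma^\star<1$.

Thus w.h.p. at least half of the vertices of $W$ are unqueried and gain no edge. For such a vertex, $\Theta_{vc}=sn_c+O(B+1)$. Lemma 2.2(a) then gives
$$\Lambda_v(j)=Z_v^{ij}+o(1)\le b+1.$$

Hence $S\ge\frac12|W|e^{-b-1}\ge c_3A^t$ w.h.p. By Lemma 2.1, the limit superior of the success probability is at most $CA^{-t}$. Let $A\to\infty$. ∎

## Appendix B: Proofs of Upper Bounds

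### B.1 Proof of Proposition 4.1

We use the following result of Lei and Rinaldo [11, Theorem 5.2]. Let $X$ be the adjacency matrix of a graph on $m$ vertices with independent edges of probability at most $d'/m$. Suppose that $d'\ge c_0\log m$. Then $\|X-\mathbb EX\|\le C\sqrt{d'}$ with probability at least $1-1/m$, where $C$ depends only on $c_0$.

**Lemma B.1.** *Let $\sqrt n\le m\le n$, $d\le L$ and $d/\sqrt L\to\infty$. Consider $m$ vertices with fixed labels $\sigma$ whose proportions tend to $\pi$. Join pairs independently with probability $Q_{\sigma_u\sigma_v}d/m$. There is a polynomial-time algorithm whose output, with probability $1-o(1)$, agrees with $g\circ\sigma$ on all but $o(m)$ vertices, for some automorphism $g$.*

*Proof.* Let $X$ be the adjacency matrix and $\hat X$ its best rank-$k$ approximation. Put $X^\circ:=(Q_{\sigma_u\sigma_v}d/m)_{u,v}$. This matrix has rank at most $k$ and differs from $\mathbb EX$ only on the diagonal. The cited bound with $d'=L\max_{i,j}Q_{ij}$ gives
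$$\|\hat X-X^\circ\|_F^2\le8k\|X-X^\circ\|^2=O(L).$$

Rows of $X^\circ$ from different communities are at distance at least $\Delta:=c_4d/\sqrt m$, where $c_4^2:=\frac12\min_{i\ne j}\sum_c\pi_c(Q_{ic}-Q_{jc})^2$. Call a row of $\hat X$ *good* if it is within $\Delta/20$ of the corresponding row of $X^\circ$. All but $O(L/\Delta^2)=O(mL/d^2)=o(m)$ rows are good.

Call a row of $\hat X$ *central* if at least $\frac12m\min_c\pi_c$ rows lie within $\Delta/10$ of it. Every good row is central. Every central row is within $\Delta/10$ of a good row, and hence within $3\Delta/20$ of a row of $X^\circ$. So being within distance $\Delta/2$ is an equivalence relation on the central rows, with exactly $k$ classes. These classes partition the good rows correctly. Assign the noncentral rows arbitrarily.

It remains to name the classes. The sum of squared degrees has expectation $O(md^2)$. By Markov's and the Cauchy–Schwarz inequalities, the $o(m)$ misassigned vertices meet $o(md)$ edges with probability $1-o(1)$. So the class proportions, and the edge densities multiplied by $m/d$, converge to $(\pi,Q)$ up to a permutation.

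Choose the naming under which these estimates are closest to $(\pi,Q)$. A permutation that is not an automorphism moves $(\pi,Q)$ by a fixed positive amount. Hence the chosen naming differs from the true one by an automorphism. ∎

We now prove the proposition. If $s>0$, the spent edges of $G_0$ satisfy the assumptions of Lemma B.1 with $m=n$ and $d=s\varepsilon L$. This gives (a).

If $s=0$, the label proportions in $P$ tend to $\pi$ w.h.p. Lemma B.1 then applies inside $P$, with $m=|P|$ and $d=(1-r^2)Lm/n$. Condition on $P$ and on the pairs inside it. For $v\in R$, the number of seen edges to estimated class $c$ is a sum of independent indicators. Its mean is $(1+o(1))w\varepsilon\pi_cQ_{\tau_vc}L$, which tends to infinity. By Chebyshev's inequality, $\tilde\sigma_v=\tau_v$ with probability $1-o(1)$, uniformly in $v$. Markov's inequality gives (a).

In both cases, (b) follows from Chernoff bounds and a union bound. ∎

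### B.2 Proof of Lemma 4.4

Fix an integer $D>2/(sH)$ and condition on $\mathcal G$. Take distinct vertices $v,u_1,\dots,u_D$. Let $\ell'_{u_l}$ be the score at $u_l$ after removing the pairs inside $\{v,u_1,\dots,u_D\}$. This changes every difference of scores by at most a constant $C_3$ depending on $D$.

If $\bar\sigma_{u_l}\ne\tau_{u_l}$, then
$$\ell'_{u_l}(i)-\ell'_{u_l}(\tau_{u_l})\ge-C_3\quad\text{for some }i\ne\tau_{u_l}.$$
By Lemma 4.2, this event has probability at most $ke^{C_3}n^{-sH+o(1)}\le n^{-sH/2}$. The $D$ events depend on disjoint sets of pairs, and none of these sets contains a pair $\{v,u_l\}$. So they are independent of each other and of the edges from $v$ to $u_1,\dots,u_D$.

By Proposition 4.1(b),
$$\sum_u\mathbb P_\sigma(\{u,v\}\in G_0\mid\mathcal G)\le L^2+CL\le2L^2.$$
Hence the probability that some vertex has $D$ wrongly labeled neighbors is at most $n(2L^2)^Dn^{-DsH/2}=o(1)$. ∎

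## Appendix C: Properties of the Key Quantities

**Lemma C.1.**

*(a) Each $\psi_{ij}$ is strictly concave, vanishes at $0$ and $1$, and satisfies $\psi_{ij}'(1)=-K_{ij}$. In particular, $0<H<K$.*

*(b) Let $sH<1<sK$. Then each $t_{ij}$ is unique, lies in $(0,1)$, and satisfies $-s\psi_{ij}'(t_{ij})=\gamma_{ij}$. Moreover, $1-sH<\gamma^\star<1$.*

*(c) The function $F$ is upper semicontinuous. If $H>1$, the minimum in (1) is attained, and $x^\star>0$ exactly when $sK<1$. In that case $H>1$, for every $x>x^\star$ there is an $\mathbf x$ with $\pi\cdot\mathbf x<x$ and $F(\mathbf x)>1$.*

*Proof.* (a) Differentiate $g_t$, and use that the rows of $Q$ are distinct. Concavity gives $\psi_{ij}(t)\le(1-t)K_{ij}$, and the maximum of $\psi_{ij}$ is attained in $(0,1)$.

(b) The function $(1-s\psi_{ij}(t))/t$ tends to infinity as $t\downarrow0$. At $t=1$ it has value $1$ and derivative $sK_{ij}-1>0$. So its minimum is below $1$ and is attained in $(0,1)$.

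Every minimizer maximizes the strictly concave function $t\gamma_{ij}+s\psi_{ij}(t)$. This gives uniqueness and the identity for the derivative. For a pair attaining $H$, we have $\gamma_{ij}\ge(1-sH)/t_{ij}>1-sH$.

(c) The function $a$ is continuous and $x\mapsto r^{\lfloor x\rfloor}$ is lower semicontinuous. So $F$ is upper semicontinuous, and the feasible set in (1) is closed. It is nonempty because $F\to K>1$ as all coordinates grow. Also $F(0)=sK$.

Let $\mathbf x$ be a minimizer, and add a small $\eta>0$ to every coordinate. We have
$$K_{ij}-F_{ij}(\mathbf x)=(1-s)\,r^{\lfloor x_i\rfloor}\sum_c\pi_c\,a(x_c)\,h(Q_{ic},Q_{jc}).$$
If this quantity is zero, it stays zero and $F_{ij}=K_{ij}>1$. Otherwise it decreases strictly, because $a$ is strictly decreasing wherever it is positive. In both cases $F_{ij}>1$ at the new point. ∎
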